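# Unique blow-ups and a dimensional type I constant for the mean curvature flow of singular Riemannian foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandrino and Radeschi proved that, for a singular Riemannian foliation with compact leaves and basic mean curvature on a compact manifold, finite time singularities of the mean curvature flow of regular leaves are of type I. We remove all closedness assumptions on the leaves and make the estimate uniform in the initial leaf. We show that the blow-up is unique and is a cylinder over a minimal leaf in a sphere. We also show that $(T-t)|A|^2$ converges to a number bounded in terms of the dimension alone. The main tool is that the squared volume of the leaves of an infinitesimal foliation is a polynomial.

## 1. Introduction

Let $(M^n,g)$ be complete and connected, and let $\mathcal F$ be a singular Riemannian foliation of $M$. Leaves of maximal dimension are *regular*. Let $\Sigma$ be the union of the other leaves, and put $\delta=\operatorname{dist}(\cdot,\Sigma)$. Write $A$ and $H=\operatorname{tr}A$ for the second fundamental form and mean curvature vector of the regular leaves. Norms of tensors are Hilbert–Schmidt norms.

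We always assume that $H$ is *basic*, that is, it projects to the local quotients of $M\setminus\Sigma$. Such foliations are also called generalized isoparametric. They include the orbit foliations of isometric actions.

Let $\varphi_t$ be the flow of $H$ on $M\setminus\Sigma$, and let $T(x)\in(0,\infty]$ be the forward lifespan of $x$. The function $T$ is constant on each regular leaf $L$, and $L_t=\varphi_t(L)$ is again a leaf (Lemma 2.1). This is the mean curvature flow of $L$.

### Previous results

Liu and Terng [LT] treated isoparametric submanifolds of Euclidean spaces and spheres. They proved a type I bound, with asymptotic constant $1/2$, when the collapsing fibres are spheres. Koike [K] treated equifocal submanifolds, and Pacini [P] orbits of compact groups. The best general results that I know of are the following.

* **Alexandrino–Radeschi [AR1].** If $M$ and the leaves are compact and $T<\infty$, then $L_t$ converges to a singular leaf and $\limsup_{t\to T}(T-t)\sup_{L_t}|A|^2<\infty$.
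* **Alexandrino–Cavenaghi–Gonçalves [ACG, Theorem 1.1].** The same holds if the leaves are closed, $M/\mathcal F$ is compact, $M$ has bounded curvature, and each leaf has bounded shape operator.
* **[ACG, §5].** For non-closed leaves in a compact $M$, the flow converges to the closure of a singular leaf. Pointwise convergence and type I are obtained if all infinitesimal foliations have compact leaves.

### New results

**Theorem A (uniform type I estimate).** *For every compact $K\subset M$ there are constants $C_j$ such that*
$$|\nabla^jA|^2(x)\le C_j\bigl(1+T(x)^{-1}\bigr)^{j+1}\qquad(x\in K\setminus\Sigma,\ j\ge0).$$
*There is also $\varepsilon>0$ such that on $K\cap\{0<\delta<\varepsilon\}$ the functions $T$, $\delta^2$, $|A|^{-2}$, $|H|^{-2}$ are bounded by constant multiples of each other.*

*In particular, if $M$ is compact, then $\sup_{L_t}|A|^2\le C_0\bigl(1+(T-t)^{-1}\bigr)$, with one constant for all regular leaves and all times.*

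Let $\mathcal F_q$ denote the slice foliation of the normal space $\nu_qL_q$ (see §2).

**Theorem B (main theorem).** *Let $L$ be a regular leaf with $T<\infty$. Assume that some compact set meets $L_{t_j}$ for a sequence $t_j\to T$. This is automatic if $M$ is compact, or if the leaves are closed and $M/\mathcal F$ is compact.*

**(a)** *The maps $\varphi_t|_L$ converge uniformly to a map $\varphi_T$ from $L$ onto a single singular leaf $L_T$. Put $D=\dim L-\dim L_T$.*

**(b)** *Let $p\in L$ and $q=\varphi_T(p)$. There is a regular point $z_\infty\in\nu_qL_T$ of $\mathcal F_q$ such that*
$$\frac{\exp_q^{-1}\varphi_t(p)}{\sqrt{T-t}}=z_\infty+O\bigl(|\log(T-t)|^{-\alpha}\bigr),\qquad\alpha=(6n)^{-n}.$$
*The leaf $\Gamma$ of $\mathcal F_q$ through $z_\infty$ is minimal in the sphere of radius $\sqrt{2D}$. The parabolic rescalings of the flow at $(q,T)$, pointed at the trajectory of $p$, converge smoothly as pointed immersions to $T_qL_T\times\sqrt{-s}\,\Gamma$, $s<0$. No subsequence is needed.*

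**(c)** *There is a number $a$, independent of $p$, such that*
$$(T-t)|H|^2\to\frac D2,\qquad (T-t)|A|^2(\varphi_t(p))\to a,\qquad \frac12\le a\le C(n).$$
*Here $C(n)$ depends only on $n=\dim M$. We have $a=1/2$ exactly when $\Gamma$ is a great sphere. The convergence is locally uniform in $p$, and is uniform if $M$ has bounded sectional curvature. If $L$ is compact, $(T-t)^{-D/2}\operatorname{vol}(L_t)$ has a finite positive limit.*

**(d)** *If the leaves of $\mathcal F$ are closed, all sheets converge simultaneously. That is, the rescalings of $L_t$ about $q$ by $(T-t)^{-1/2}$ converge locally smoothly, with integer multiplicities, to a finite union of cylinders $T_qL_T\times\Gamma_j$ as in (b). Thus the tangent flow is unique.*

In the setting of [AR1], the finite upper limit is therefore a true limit. It has a bound independent of the manifold, the metric, the foliation and the leaf. Theorem B also removes from [ACG] the hypotheses on shape operators and on infinitesimal foliations.

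An *infinitesimal foliation* is a singular Riemannian foliation of $\mathbb R^m$ having $\{0\}$ as a leaf. Equivalently, it is the cone over a singular Riemannian foliation of the round sphere. Theorem B rests on the following result.

**Theorem C.** *Let $\mathcal G$ be an infinitesimal foliation of $\mathbb R^m$ with basic mean curvature and regular leaves of dimension $D$. The leaves need not be closed.*

**(i)** *There is a homogeneous polynomial $P\ge0$ of degree $2D$ that is constant on leaves, vanishes exactly on the singular set, and satisfies $H=-\frac12\nabla\log P$.*

**(ii)** *Every regular leaf that is minimal in the unit sphere satisfies $|A|^2\le\Lambda_m$, where $\Lambda_m$ depends only on $m$.*

For compact leaves, $P$ is a multiple of the squared volume of the principal leaves. Part (i) is familiar for isoparametric foliations and for orbits of compact groups (compare [P]). Part (ii) is inspired by Di Scala's theorem [DS] that minimal homogeneous submanifolds of Euclidean space are affine.

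### Examples

1. **The constant in Theorem A cannot be dimensional.** Let $S^1$ act on $\mathbb C^2$ with weights $(1,N)$. Then $T(x)=|x|^2/2$, and at $x=(1,1/N)$ we have $|A|^2=(1+N^2)/4$. So the scale invariant quantity $T|A|^2$ exceeds $N^2/8$. The universal bound holds only in the limit $t\to T$.

2. **$C(n)$ must grow with $n$.** The shrinking torus $S^1(\sqrt2)^k\subset\mathbb R^{2k}$ has $a=k/2$.

3. **Multiplicity occurs.** For weights $(2,3)$, the ratio $|x_2|/|x_1|^{9/4}$ is constant along the flow. A generic orbit therefore blows up to a circle of multiplicity two. Uniqueness theorems for tangent flows of multiplicity one, such as [S, CM], do not cover this case.

4. **The compactness hypothesis in Theorem B is needed.** In the metric $dr^2+e^{-2r^4}d\theta^2$ on $\mathbb R\times S^1$, the circles $r=\text{const}\ne0$ escape to infinity in finite time.

## 2. Preliminaries

*Vertical* means tangent to the leaves, and *horizontal* means normal to them. A function is *basic* if it is constant on leaves. Put $\kappa=g(H,\cdot)$. This form is unchanged when $g$ is multiplied by a constant. The field $H$ is basic exactly when $\iota_Ud\kappa=0$ for all vertical $U$.

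We use the following standard local structure; see [Mo, Chapter 6], [MR1, §§2–3] and [AR2, §2].

**Infinitesimal foliations.** Their leaves lie in spheres about $0$ and are permuted by positive dilations. The point leaves form a linear subspace $V_0$. The foliation is the product of the points of $V_0$ with an infinitesimal foliation of $V_0^\perp$.

**Normal charts.** Let $q\in M$, $l=\dim L_q$ and $m=n-l$. There is a chart
$$\Psi:B^l\times B^m\to M,\qquad \Psi(u,z)=\exp_{c(u)}(I_uz),$$
in which $\mathcal F$ becomes $\mathbb R^l\times\mathcal F_q$, with $\mathcal F_q$ infinitesimal. Here $c$ parametrizes a plaque of $L_q$, $c(0)=q$, and $I_u:\mathbb R^m\to\nu_{c(u)}L_q$ is a linear isometry. In this chart $g(u,0)=g_L(u)\oplus dz^2$, and we arrange that $g(0,0)$ is Euclidean. We call $\{z=0\}$ the *central plaque*.

It follows that $\Sigma$ is closed and is a countable union of submanifolds, the strata, of codimension at least two. So the regular set is connected and dense. Transversally to a stratum of codimension two, the foliation consists of concentric circles.

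**Rescaling.** Let $b\in B^l\times(V_0\cap B^m)$ and $s>0$. The map $y\mapsto b+sy$ preserves $\mathbb R^l\times\mathcal F_q$. It pulls $s^{-2}g$ back to the metric with coefficients $g(b+sy)$. On the regular set, $A$, $H$ and $\kappa$ depend smoothly on the $1$-jet of the metric. Taking $b=0$ and $s\to0$ shows that $\mathcal F_q$ has basic mean curvature.

For a basic function $f$, the Laplacian along a regular leaf vanishes, so
$$Hf=-\operatorname{tr}_{T\mathcal F}\operatorname{Hess}f. \tag{1}$$
For an infinitesimal foliation with regular leaves of dimension $D$, the choice $f=|z|^2$ gives
$$\langle H,z\rangle=-D. \tag{2}$$

In a normal chart, a *slice curve* is an integral curve in $\{u=0\}$ of the $z$-component of $H$. This component differs from $H$ by a vertical field.

**Lemma 2.1.**

1. *The distance to a closed union of leaves is basic.*
2. *The lifespan $T$ is basic, and $\varphi_t$ maps regular leaves diffeomorphically onto regular leaves.*
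3. *A slice curve that lies in $L_t$ at one time $t$ does so at all times at which both are defined.*

*Proof.* (1) A shortest geodesic to the set is normal to the leaf at its endpoint, hence horizontal. By the first variation formula, the distance has nonpositive upper right derivative along every curve in a leaf. So it is nonincreasing along the curve and along its reverse.

(2) Since $H$ is basic, its flow maps a path in a leaf to a path in a leaf, as long as it is defined on the whole path. Suppose $T$ is not constant on such a compact path. By lower semicontinuity it attains its minimum $t_*$ at a point $y$, and $T(x)>t_*$ at some other point $x$. For $t<t_*$, the basic functions $|H|$ and $\delta$ take the same values at $\varphi_t(y)$ as at $\varphi_t(x)$. By completeness, $\varphi_t(y)$ converges to a regular point as $t\to t_*$, a contradiction. The same argument applies in backward time, which gives surjectivity.

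(3) Slice curves and integral curves of $H$ project to solutions of the same ODE in each local quotient. Together with (2), this shows that the set of times in question is open and closed. ∎

For a horizontal vector $\xi$ at a regular point, choose a basic horizontal extension $X$. For vertical $e$ write
$$\nabla_eX=-A_\xi e+O_\xi e,$$
where $A_\xi e$ is vertical and $O_\xi e$ is horizontal. Both terms are linear in $\xi$.

**Lemma 2.2.** *There is a function $\mathcal R$ on $M\setminus\Sigma$, with $|\mathcal R(x)|\le n^2\max|\sec_x|$, such that $|A|^2+\mathcal R$ is basic. In particular, $|A|$ is basic when $M$ is flat.*

*Proof.* Let $X$ be the horizontal lift of a unit geodesic field on a local quotient $B$. Its flow carries an orthonormal vertical basis $e_i$ to vertical Jacobi fields. Their Gram matrix $S$ satisfies $\frac12(\log\det S)'=-\kappa(X)$. Differentiating once more and using the Jacobi equation gives
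$$-X\kappa(X)=|O_X|^2-|A_X|^2-\sum_i\sec(e_i,X).$$
Complete $X$ to a basic orthonormal frame $X_b$ of the horizontal bundle. We have $\langle O_Xe,X_b\rangle=-\langle e,\nabla_XX_b\rangle$, so O'Neill's formula gives
$$3|O_X|^2=\sum_{X_b\ne X}\bigl(\sec_B(X,X_b)-\sec(X,X_b)\bigr).$$
The terms $X\kappa(X)$ and $\sec_B(X,X_b)$ are constant on plaques. Summing over a horizontal orthonormal basis proves the claim, with
$$\mathcal R=\sum_{i,b}\sec(e_i,X_b)+\tfrac13\sum_{b\ne c}\sec(X_b,X_c).\qquad∎$$

## 3. Proof of Theorem A

The idea is to rescale repeatedly until the base point becomes regular.

**Lemma 3.1.** *Let regular points $x_i$ converge to a singular point. After passing to a subsequence, there are an infinitesimal foliation $\mathcal G$ of some $\mathbb R^m$ with regular leaves of dimension $D\ge1$, numbers $s_i\to0$, and embeddings $\Psi_i$ into $M$ of open sets exhausting $\mathbb R^{n-m}\times\mathbb R^m$, such that:*

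* *$\Psi_i$ pulls $\mathcal F$ back to $\mathbb R^{n-m}\times\mathcal G$;*
* *$g_i=s_i^{-2}\Psi_i^*g$ converges in $C^\infty_{\rm loc}$ to the Euclidean metric;*
* *$\Psi_i^{-1}(x_i)=(0,z_i)$, where $|z_i|=1$ and $z_i$ converges to a regular point $z_*$ of $\mathcal G$.*

*Proof.* In a normal chart at the limit $q$, write $x_i=(u_i,z_i'+z_i'')$ with $z_i'\in V_0$ and $z_i''\perp V_0$. Since $x_i$ is regular, $s_i=|z_i''|>0$. Rescale about $(u_i,z_i')$ by $s_i$, and pass to a subsequence with $z_i=z_i''/s_i\to z_*$. All the assertions hold, except perhaps the regularity of $z_*$. As $z_*\notin V_0$, the leaf through $(0,z_*)$ has dimension greater than $\dim L_q$.

If $z_*$ is singular, apply the same construction to the Euclidean foliation $\mathbb R^l\times\mathcal F_q$ and the sequence $(0,z_i)\to(0,z_*)$. Compose the embeddings and multiply the scales. The new metrics again converge to the Euclidean metric, because the $g_i$ converge smoothly in the fixed normal chart at $(0,z_*)$. The dimension of the limiting leaf increases at each step, so the process stops. ∎

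Take such a sequence. A fixed closed ball about $(0,z_*)$ is regular, and the metrics $g_i$ converge smoothly on it. Also, $\Psi_i(0)$ is singular. Using (2) for the lower bound on $|H|$, we get positive constants independent of large $i$ with
$$cs_i\le\delta(x_i)\le Cs_i,\qquad T(x_i)\ge cs_i^2,\qquad |H|(x_i)\ge \frac c{s_i},\qquad |\nabla^jA|(x_i)\le \frac{C_j}{s_i^{j+1}}. \tag{3}$$

We claim that $T(x_i)\le s_i^2$ for large $i$. Let $H_i$ be the mean curvature field of $g_i$. It corresponds to $s_i^2H$. Put $f=|z|^2$. The Euclidean trace of $\operatorname{Hess}f$ on the tangent space of any regular leaf is $2D$. Since $g_i$ converges in $C^1$, formula (1) shows that $H_if\to-2D$ *uniformly on the whole regular part* of $\{0\}\times\{|z|\le2\}$.

Thus $f'\le-1$ along the slice curve of $H_i$ starting at $(0,z_i)$. This curve stays in the closed unit ball and has maximal time $t_*\le1$. It must therefore approach the singular set as $t\to t_*$. If $T(x_i)>s_i^2t_*$, then Lemma 2.1 would give a positive lower bound for $\delta$ along it. This proves the claim.

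Suppose that the estimates of Theorem A failed on $K\cap\{0<\delta<\varepsilon\}$ for every $\varepsilon$. Then one of the relevant ratios would tend to infinity along a sequence converging to a singular point. This contradicts (3), the claim, and $|H|\le\sqrt n\,|A|$. Finally, each $|\nabla^jA|$ is bounded on each compact set $K\cap\{\delta\ge\varepsilon\}$. ∎

## 4. Proof of Theorem C(i)

The case $D=0$ is trivial, so assume $D\ge1$.

**Lemma 4.1.** *On the regular set of $\mathcal G$ there is a smooth basic function $v>0$, homogeneous of degree $D$, with $\kappa=-d\log v$.*

*Proof.* We first show that $d\kappa=0$. For regular foliations of compact manifolds this is a theorem of Kamber and Tondeur; see [T].

Let $\sigma$ be the Riemannian density along the leaves. A projectable field $Y$ satisfies $\mathcal L_Y\sigma=(\operatorname{div}_{\mathcal G}Y)\sigma$, where $\operatorname{div}_{\mathcal G}Y=\sum_i\langle\nabla_{e_i}Y,e_i\rangle$. For horizontal $Y$ this divergence equals $-\kappa(Y)$. For basic horizontal $X,Y$, the identity $\mathcal L_{[X,Y]}=[\mathcal L_X,\mathcal L_Y]$ therefore gives
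$$\operatorname{div}_{\mathcal G}[X,Y]^{\rm vert}=-d\kappa(X,Y).$$
The vertical field
$$U=\sum_{b<c}d\kappa(X_b,X_c)\,[X_b,X_c]^{\rm vert}$$
does not depend on the basic orthonormal frame $X_b$. So it is defined on the whole regular set. The coefficients $d\kappa(X_b,X_c)$ are constant on plaques, and $\nabla_{X_b}X_b$ is horizontal. Hence
$$\operatorname{div}U=\operatorname{div}_{\mathcal G}U=-\sum_{b<c}d\kappa(X_b,X_c)^2.$$
The flow of $U$ preserves each compact set $\{|z|\le R,\ \delta\ge\varepsilon\}$. So $\operatorname{div}U$ has integral zero over each of these sets, and $d\kappa=0$.

Now take a smooth loop in the regular set and fill it by a disk transverse to all strata. The disk meets the singular set in finitely many points, all in strata of codimension two. A small loop around such a point is homotopic in the regular set to a circle inside a leaf, and $\kappa$ vanishes along that circle. By Stokes' theorem all periods of $\kappa$ vanish. So $\kappa=-d\log v$ with $v$ basic. Homogeneity follows from (2). ∎

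At a regular point, let $e_1,\dots,e_D$ be an orthonormal vertical basis and set
$$\Omega=v\,e_1\wedge\dots\wedge e_D,\qquad W=\Omega\otimes\Omega .$$
The multivector $\Omega$ is defined up to sign, so $W$ is well defined. Extend $W$ by zero on the singular set. It is homogeneous of degree $2D$. Theorem C(i) follows from the next proposition, with $P=\operatorname{tr}W=v^2$.

**Proposition 4.2.** *The map $W:\mathbb R^m\to(\Lambda^D\mathbb R^m)^{\otimes2}$ is polynomial.*

*Proof.* We use induction on $m$. After splitting off $V_0$, we may assume that $0$ is the only point leaf. If $D=m-1$, the leaves are concentric spheres. Then $W$ is a multiple of $|z|^{2D-2}(*z)\otimes(*z)$, which is polynomial. So assume $D\le m-2$.

**Step 1: $W$ is smooth on $\mathbb R^m\setminus\{0\}$.**

Let $q\ne0$ be singular, and take a normal chart $(u,z)$ at $q$. Since $l=\dim L_q\ge1$, the inductive hypothesis applies to the slice foliation. Denote its objects by $v_q,\Omega_q,W_q$.

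The chart carries two metrics: the pullback $g$ of the ambient metric, and $g_0=du^2+dz^2$. Let $\sigma,\sigma_0$ be their leafwise densities and $\kappa,\kappa_0$ their mean curvature forms. Define a smooth function $h>0$ on the regular set by
$$\sigma/v=h\,\sigma_0/v_q .$$
The radial field $Y=\sum z_k\partial_{z_k}$ is projectable, and it is horizontal for both metrics. Thus $\mathcal L_Y\sigma=-\kappa(Y)\sigma=(Y\log v)\sigma$, that is, $\mathcal L_Y(\sigma/v)=0$. Likewise $\mathcal L_Y(\sigma_0/v_q)=0$. Therefore $h(u,sz)=h(u,z)$ for $0<s\le1$.

Fix $u$ and consider the identity
$$d\log h=d\log(\sigma/\sigma_0)+\kappa-\kappa_0$$
on the regular part of the slice through $(u,0)$. Pull it back by $z\mapsto sz$ and let $s\to0$. The left side is unchanged. The rescalings of $g$ about $(u,0)$ converge smoothly to the constant metric $g_L(u)\oplus dz^2$. For that metric the density ratio is constant and the mean curvature form is $\kappa_0$. So the right side tends to zero.

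The regular part of the slice is connected, so $h=h(u)$ is a smooth positive function of $u$ alone. In the chart we then have
$$W=h(u)^{-2}\bigl(\partial_{u_1}\wedge\dots\wedge\partial_{u_l}\wedge\Omega_q(z)\bigr)^{\otimes2}.$$
This expression is linear in the polynomial $W_q(z)$, so it is smooth.

**Step 2: $W$ is polynomial along horizontal lines.**

Let $x$ be regular and let $\xi$ be a small horizontal vector at $x$. Extend $\xi$ to a basic field $X$ along the plaque. For $0\le s\le 1$, the maps $y\mapsto y+sX(y)$ send this plaque to plaques. The logarithmic $s$-derivative of their Jacobian at $x$ is $-\kappa(\xi)=\frac d{ds}\log v(x+s\xi)$. So the Jacobian equals $v(x+s\xi)/v(x)$, and
$$W(x+\xi)=Q(x,\xi):=v(x)^2\Bigl(\bigwedge_{i=1}^D(e_i-A_\xi e_i+O_\xi e_i)\Bigr)^{\otimes2}. \tag{4}$$
The function $Q$ is smooth in $x$ and polynomial in $\xi$.

We claim that (4) holds for every horizontal $\xi$ not parallel to $x$. The line $x+s\xi$ is horizontal and misses $0$. By Step 1, $w(s)=W(x+s\xi)$ is smooth on $\mathbb R$. By the local form of (4), it is locally polynomial wherever it is nonzero.

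Suppose that the maximal interval about $0$ on which $w(s)=Q(x,s\xi)$ has a finite endpoint $s_0$. The Taylor series of $w$ at $s_0$ is that of a nonzero polynomial. So $w\ne0$ on a punctured neighbourhood of $s_0$. Then $w$ is polynomial just beyond $s_0$, with the same Taylor series. This contradicts maximality and proves the claim.

**Step 3: all derivatives of $W$ are polynomial along these lines.**

Let $N$ be a regular plaque through $x$, and let $\Phi(y,\xi)=y+\xi$ be its normal exponential map. Use coordinates on $N$ and an orthonormal normal frame. The entries of $d\Phi$ are affine in $\xi$. Its determinant is a nonvanishing function of $y$ times $\det(I-A_\xi)$.

Differentiate $W\circ\Phi=Q$ repeatedly and apply Cramer's rule. For every multi-index $\beta$ we get
$$(\partial^\beta W)(y+\xi)=\frac{Q_\beta(y,\xi)}{\det(I-A_\xi)^{k_\beta}},$$
with $Q_\beta$ polynomial in $\xi$. This holds wherever $\xi$ is not parallel to $y$ and the denominator is nonzero.

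Since $D\le m-2$, there is a unit horizontal vector $\xi$ at $x$ with $\xi\perp x$. The function $s\mapsto\partial^\beta W(x+s\xi)$ is rational, and its poles lie among the roots of $\det(I-sA_\xi)$. These roots are real because $A_\xi$ is symmetric. By Step 1 there are no real poles. So the function is a polynomial.

**Step 4: conclusion.**

Let $|\beta|=2D+1$. Then $\partial^\beta W$ is homogeneous of degree $-1$ and bounded on the unit sphere. The polynomial of Step 3 therefore tends to zero as $s\to\infty$, so it vanishes. Hence $\partial^\beta W=0$ at every regular point, and by density on the connected set $\mathbb R^m\setminus\{0\}$. Thus $W$ is polynomial. ∎

Both sides of (4) are now polynomial in $\xi$, so (4) holds for all horizontal $\xi$. Take the trace, and keep only the component of the wedge product along $e_1\wedge\dots\wedge e_D$. This gives
$$P(x+\xi)\ge P(x)\det(I-A_\xi)^2\qquad\text{for all regular }x\text{ and all }\xi\in\nu_xL_x. \tag{5}$$

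## 5. Proof of Theorem C(ii)

We use two published theorems.

* The leaf closures of a singular Riemannian foliation of a complete manifold form a singular Riemannian foliation [AR2].
* For an infinitesimal foliation with compact leaves, averaging over the leaves preserves the space of homogeneous polynomials of each degree [LR].

We also use an observation from [MR2]: *if polynomials $f,h$ are constant on regular leaves, then so is $\langle\nabla^jf,\nabla^jh\rangle$ for every $j$.* Indeed, such polynomials form an algebra. It is preserved by $\Delta$, since $\Delta f=\Delta_Bf-Hf$ over a local quotient $B$. The observation follows by induction from
$$2\langle\nabla^{j+1}f,\nabla^{j+1}h\rangle=\Delta\langle\nabla^jf,\nabla^jh\rangle-\langle\nabla^j\Delta f,\nabla^jh\rangle-\langle\nabla^jf,\nabla^j\Delta h\rangle .$$

**Lemma 5.1.** *Let $N\subset\mathbb R^m$ be a connected minimal submanifold containing $0$, not necessarily complete. Let $f$ be a polynomial such that $|\nabla^jf|^2$ is constant on $N$ for every $j\ge0$. Then $f$ is invariant under translations by $\operatorname{span}N$.*

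*Proof.* We show by descending induction that all components of $\nabla^jf$ are constant on $N$. This is clear for $j\ge\deg f$.

Assume it for $j+1$, and let $h_\beta$ be the components of $\nabla^jf$. Each $\nabla h_\beta$ is constant on $N$, so $\operatorname{Hess}h_\beta$ vanishes on $TN$. As $N$ is minimal, $\Delta_Nh_\beta=0$. Therefore
$$0=\Delta_N\sum_\beta h_\beta^2=2\sum_\beta|\nabla^Nh_\beta|^2,$$
which completes the induction.

Taylor's formula now gives $f(x+\cdot)=f$ for all $x\in N$. The translation periods of a polynomial form a linear subspace, so the lemma follows. ∎

Suppose that Theorem C(ii) fails for some $m$. Then there are foliations $\mathcal G_i$ and regular leaves $\Gamma_i$, minimal in the unit sphere, with $|A|\to\infty$. We may assume that they have a fixed dimension $D\ge1$. By Lemma 2.2, $|A|$ is constant on each $\Gamma_i$.

Rescale and translate so that $0\in\Gamma_i$ and $|A|\equiv1$ on $\Gamma_i$. Now $\Gamma_i$ is minimal in a sphere with centre $c_i$ and radius $R_i\to\infty$. Its Euclidean mean curvature is $-D(x-c_i)/R_i^2$.

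The leaves are complete and have bounded second fundamental form. So the sheet $N_i$ of $\Gamma_i$ through $0$ is a graph over a tangent disk of fixed radius, with uniform $C^2$ bounds. Schauder estimates for the mean curvature system give interior bounds of all orders. After shrinking the disks and passing to a subsequence, $N_i$ converges smoothly to a connected minimal submanifold $N\ni0$ with $|A|\equiv1$. Put $V=\operatorname{span}N$.

Let $P_i$ be the polynomial of Theorem C(i) in the new coordinates, normalized to equal $1$ on $\Gamma_i$. Put
$$Z_i=\{P_i=1\},\qquad d_i=\operatorname{dist}(\cdot,Z_i).$$
The functions $d_i$ are basic by Lemma 2.1. They are $1$-Lipschitz and vanish at $0$, so we may assume that $d_i\to d$ locally uniformly.

**Claim: $d$ vanishes on $V$.**

The polynomials $P_i$ have degree $2D$. Apply the Tarski–Seidenberg theorem, treating their coefficients as parameters. It shows that the graph of $d_i$ is described by sign conditions on a bounded number of polynomials of bounded degree.

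The graph has empty interior. So at each of its points, one of the describing polynomials that is not identically zero must vanish. The product of these polynomials is a nonzero polynomial $E_i(x,r)$, of degree bounded independently of $i$, with
$$E_i(x,d_i(x))=0\qquad\text{for all }x. \tag{6}$$

Replace $E_i$ by the average of $E_i^2$, in the variable $x$, over the leaf closures of $\mathcal G_i$. By the two theorems quoted above, this is again a polynomial of bounded degree. It is nonzero because $E_i^2$ is nonnegative and not identically zero. It satisfies (6) because $d_i$ is constant on leaf closures. Its coefficients, as a polynomial in $r$, are now basic.

Normalize $E_i$ in a fixed norm and pass to a subsequential limit
$$E(x,r)=\sum_kf_k(x)r^k\ne0 .$$
Then $E(x,d(x))=0$ for all $x$. By the observation from [MR2] and passage to the limit, every $|\nabla^jf_k|^2$ is constant on $N$. By Lemma 5.1, every $f_k$ is $V$-invariant.

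If $f_k(x)\ne0$ for some $k$, then $d$ takes only finitely many values on $x+V$, so it is constant there. Such points $x$ are dense. By continuity $d$ is $V$-invariant. Since $d(0)=0$, the claim follows.

**The contradiction.** The second fundamental form of $N$ is nonzero and takes values in $V$. So there is $\xi\in V\cap\nu_0N$ with $A_\xi\ne0$. After multiplying $\xi$ by a large number, we have $\det(I-A_\xi)^2>1$.

By the claim, there are $y_i\in Z_i$ with $y_i\to\xi$. The normal exponential map of $N$ has invertible differential at $(0,\xi)$, and the normal exponential maps of the $N_i$ converge smoothly to it. The inverse function theorem gives
$$y_i=x_i+\xi_i,\qquad x_i\in N_i,\quad \xi_i\in\nu_{x_i}N_i,\quad (x_i,\xi_i)\to(0,\xi).$$
By (5),
$$1=P_i(y_i)\ge\det(I-A_{\xi_i})^2\longrightarrow\det(I-A_\xi)^2>1,$$
a contradiction. ∎

## 6. Proof of Theorem B

### 6.1. A convergence lemma

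The following is Łojasiewicz's classical argument with an exponentially small error term. We use the effective gradient inequality of D'Acunto and Kurdyka [DK]: if a polynomial $f$ of degree $k\ge2$ on $\mathbb R^m$ vanishes together with its gradient at a point, then near that point
$$|f|^{1-1/R}\le C|\nabla f|,\qquad R=k(3k-3)^{m-1}.$$

**Lemma 6.1.** *Let $\mathcal G$ and $P$ be as in Theorem C, with $D\ge1$ and $m\le n$. Put $G=\frac12\log P-\frac14|z|^2$. Suppose that $z(\tau)$ stays in a compact subset of the regular set and satisfies*
$$z'=-\nabla G(z)+O(e^{-\tau/2}). \tag{7}$$
*Then $z(\tau)=z_\infty+O(\tau^{-\alpha})$ for a critical point $z_\infty$ of $G$, where $\alpha=(6n)^{-n}$.*

*Proof.* Put $\theta=1-\alpha>1/2$. We first show that near any regular point $z_0$,
$$|G-G(z_0)|^\theta\le C|\nabla G|. \tag{8}$$
We may assume that $z_0=\rho_0\omega_0$, with $|\omega_0|=1$, is critical. In polar coordinates,
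$$G(\rho\omega)=\bigl(D\log\rho-\tfrac14\rho^2\bigr)+\tfrac12\log P(\omega).$$
The radial term has a nondegenerate critical point, so it satisfies the inequality with exponent $1/2$.

For the angular term, put $f=P-P(\omega_0)|z|^{2D}$. If $f\equiv0$ there is nothing to prove. Otherwise [DK] applies, and $2D(6D-3)^{m-1}\le(6n)^n$. On the unit sphere $S$ near $\omega_0$ we get
$$|f|^\theta\le C|\nabla f|\le C\bigl(|\nabla^SP|+2D|f|\bigr).$$
The last term can be absorbed because $\theta<1$. This proves (8).

Now put $w=(|\nabla G(z)|^2+e^{-\tau})^{1/2}$. By (7), $|z'|\le Cw$, and for a large constant $b$,
$$\bigl(G(z)+be^{-\tau}\bigr)'\le-\tfrac12w^2 .$$
So $G(z)+be^{-\tau}$ decreases strictly to a finite limit $G_\infty$. Let $\eta=G(z)+be^{-\tau}-G_\infty>0$.

Cover the part of the level set $\{G=G_\infty\}$ in our compact set by finitely many neighbourhoods on which (8) holds. For large $\tau$ we obtain $\eta^\theta\le Cw$. Consequently
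$$-(\eta^\alpha)'\ge c|z'|,\qquad \eta'\le-c\,\eta^{2\theta}.$$
The second inequality gives $\eta\le C\tau^{-1/(2\theta-1)}\le C/\tau$. The first then gives $\int_\tau^\infty|z'|\le C\tau^{-\alpha}$. So $z$ converges at the stated rate, and (7) forces the limit to be critical. ∎

### 6.2. Proof of (a)

Let $K$ be compact, with $x_j\in K\cap L_{t_j}$. Apply Theorem A to the closed $1$-neighbourhood $K'$ of $K$. While the trajectory from $x_j$ stays in $K'$, its speed is at most $C(T-t)^{-1/2}$. Its length is then at most $2C\sqrt{T-t_j}$. So for large $j$ it never leaves $K'$.

Since $|H|$ is basic, the same speed bound holds on all of $L_t$. Thus $\varphi_t|_L$ converges uniformly to a continuous map $\varphi_T$, and
$$\operatorname{dist}(\varphi_t(p),\varphi_T(p))\le C\sqrt{T-t}. \tag{9}$$
Each limit point is singular, since otherwise its trajectory would extend past $T$.

Take a normal chart at $\varphi_T(p)$ and a small connected neighbourhood $N$ of $p$ in $L$. For $t$ near $T$, the set $\varphi_t(N)$ lies in one plaque of the chart, so $|z|$ is constant on it. In the limit, $\varphi_T(N)$ lies in the central plaque. As $L$ is connected, $\varphi_T$ maps $L$ into one leaf $L_T$, and it is continuous for the leaf topology.

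To prove surjectivity, suppose that the central plaque $\Pi$ of some normal chart contains a point $\varphi_T(p)$. We show that $\Pi\subset\varphi_T(L)$. Let $z_t\to0$ be the $z$-coordinate of $\varphi_t(p)$. Let $\bar B\subset B^l$ be any closed ball whose interior contains the $u$-coordinate of $\varphi_T(p)$. The maps
$$\bar B\to L_T,\qquad u\mapsto\varphi_T\bigl(\varphi_t^{-1}\Psi(u,z_t)\bigr)$$
are continuous. By (9) they converge uniformly to $u\mapsto\Psi(u,0)$. For $t$ near $T$, their images lie in the chart and contain $\varphi_T(p)$, so they lie in $\Pi$. By degree theory, each interior point of $\bar B$ is attained for $t$ near $T$.

Hence $\Pi\subset\varphi_T(L)$. So the image is open and closed in $L_T$, and equals $L_T$.

### 6.3. Proof of (b)

Take a normal chart at $q$, and put
$$\tau=-\log(T-t),\qquad y(\tau)=(u(\tau),z(\tau))=e^{\tau/2}\,\Psi^{-1}(\varphi_t(p)).$$
By (9), $y$ is bounded. By Theorem A, $\delta(\varphi_t(p))\ge c\sqrt{T-t}$. So $y$ stays in a compact subset of the regular set of $\mathbb R^l\times\mathcal F_q$.

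Let $H_\tau$ be the mean curvature field of the rescaled metric $g(e^{-\tau/2}\,\cdot)$. Then $y'=y/2+H_\tau(y)$. On compact sets this metric differs from the Euclidean one by $O(e^{-\tau/2})$ in every $C^j$ norm. With $P$ the polynomial of $\mathcal F_q$, we get
$$H_\tau(y)=\bigl(0,-\tfrac12\nabla\log P(z)\bigr)+O(e^{-\tau/2}). \tag{10}$$

The $u$-equation reads $(e^{-\tau/2}u)'=O(e^{-\tau})$. Since $u$ is bounded, integration from $\infty$ gives $u=O(e^{-\tau/2})$. The $z$-equation is (7), so Lemma 6.1 applies. Identify $\mathbb R^l\times\mathbb R^m$ with $T_qM$ by $d\Psi_0$. Then $\exp_q^{-1}\Psi(y)=y+O(|y|^2)$, and the stated expansion follows.

The function $|\nabla G|$ is basic, so it vanishes on the whole leaf $\Gamma$ through $z_\infty$. Thus $H=-z/2$ on $\Gamma$. By (2), $|z|^2=2D$ there. So $\Gamma$ is minimal in the sphere of radius $\sqrt{2D}$.

Finally, as $\lambda\to\infty$,
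$$\lambda\Psi^{-1}\bigl(\varphi_{T+s/\lambda^2}(p)\bigr)\to(0,\sqrt{-s}\,z_\infty),$$
locally uniformly in $s<0$. The rescaled submanifolds through these points are open parts of leaves of the fixed foliation $\mathbb R^l\times\mathcal F_q$, in domains that exhaust $\mathbb R^n$. Leaves of a regular foliation depend smoothly on their base point, as immersions of compact subsets of the universal cover of the limit leaf. This gives the asserted pointed convergence.

### 6.4. Proof of (c)

By (b), $(T-t)|H|^2\to|z_\infty|^2/4=D/2$. Also $(T-t)|A|^2(\varphi_t(p))\to a:=|A_\Gamma|^2$, where $A_\Gamma$ is the second fundamental form of $\Gamma$ in $\mathbb R^m$.

By Lemma 2.2, $(T-t)(|A|^2+\mathcal R)$ is constant on $L_t$. The term $(T-t)\mathcal R$ tends to zero uniformly on any region of bounded curvature. By (9), the trajectories from a compact subset of $L$ stay in a compact set. So $a$ is independent of $p$, and both uniformity statements follow.

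Let $A^S$ be the second fundamental form of $\Gamma$ in its sphere. Then $a=\frac12+|A^S|^2$, which gives the lower bound and its equality case. Theorem C(ii), applied to $\Gamma/\sqrt{2D}$, gives
$$a\le\frac{\Lambda_m}{2D}\le C(n):=\tfrac12\max_{m\le n}\Lambda_m .$$

If $L$ is compact, then $\frac d{dt}\log\operatorname{vol}L_t=-|H|^2$. Put $v=\sqrt P$. Equations (2), (7) and (10) give
$$\frac d{d\tau}\log\operatorname{vol}L_t=-|\nabla\log v|^2+O(e^{-\tau/2}),$$
$$\frac d{d\tau}\log v(z)=\frac D2-|\nabla\log v|^2+O(e^{-\tau/2}).$$
So $\log\operatorname{vol}L_t+D\tau/2-\log v(z)$ has integrable derivative. Since $v(z)\to v(z_\infty)>0$, the volume statement follows.

### 6.5. Proof of (d)

Closed leaves are embedded, and the leaves of $\mathcal F_q$ are then compact. Shrink the chart so that $\operatorname{dist}(\Psi(u,z),L_T)=|z|$. The distance to $L_T$ is constant on $L_t$, and is $O(\sqrt{T-t})$ by (9).

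For $t$ in some interval $[t_0,T)$, the part of $L_t$ in the chart is therefore $B^l\times S_t$. Here $S_t$ is a compact submanifold of a small sphere, hence a finite union of leaves of $\mathcal F_q$. By Lemma 2.1, slice curves through $S_t$ remain in these sets. So they exist on all of $[t_0,T)$, and their flow gives an isotopy of the $S_t$.

Choose one slice curve in each component of $S_{t_0}$. Since $\delta$ is constant on $L_t$, each of them, rescaled by $e^{\tau/2}$, stays in a compact subset of the regular set. It satisfies (7) by the computation in §6.3. By Lemma 6.1 it converges to a point of a compact regular leaf $\Gamma_j$ with $H=-z/2$.

By equidistance, the corresponding rescaled component lies in arbitrarily small tubes about $\Gamma_j$ for large $\tau$. The nearest point projection makes it a finite cover of $\Gamma_j$, and its sheets converge smoothly. The degree of the cover is independent of large $\tau$, because the components move by an isotopy. This proves (d) and completes the proof of Theorem B. ∎
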